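\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\artanh}{\operatorname{artanh}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jx}{\langle\xi\rangle}
\newcommand{\cV}{\mathcal V}
\newcommand{\cT}{\mathcal T}
\newcommand{\cP}{\mathcal P}
\newcommand{\fQ}{\mathfrak Q}

\begin{document}
\title{Flexural Waves in a Slender Elastic Wedge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
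This paper concerns the flexural waves guided by the edge of a free isotropic elastic wedge of small opening $\theta$. Since the early 1970s their speeds have been described by Lagasse's empirical law $c_n=c_R\sin n\theta$ and by formal plate and ray theories. We work in three-dimensional elasticity and prove a quantization rule for all the modes, from the slowest one up to the Rayleigh speed $c_R$. The error in the mode number tends to zero uniformly. It follows that the speeds are simple and that there are $\lfloor S_R/\theta+o(1)\rfloor$ of them, with an explicit constant $S_R$. We also prove that $S_R>\pi/2$ for every Poisson ratio. Hence Lagasse's law always misses a positive proportion of the modes.
\end{abstract}

\paragraph{Keywords.} Wedge waves, Lam\'e operator, Lamb waves, Born--Oppenheimer approximation, WKB expansion, Bohr--Sommerfeld rule.
\paragraph{MSC classification.} 74J15, 35P20, 35Q74, 81Q20.

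\section{Motivation and main results}

\subsection{Context and motivation}
We study the waves that run along the edge of a homogeneous isotropic elastic wedge of opening $\theta$ with traction-free faces. Their speed $c$ does not depend on the wavelength, since the wedge has no length scale. We choose units in which the wave number along the edge, the density and the shear modulus equal $1$. The Poisson ratio $\nu\in(-1,\frac12)$ is fixed, and
\[
\lambda=\frac{2\nu}{1-2\nu},\qquad c_l^2=\lambda+2,\qquad d=\frac43\Big(1-\frac1{c_l^2}\Big)=\frac{2}{3(1-\nu)}.
\]
A wave is \emph{flexural} if it is odd under reflection in the bisecting plane. Its profile $U$ is then determined on half of the cross-section,
\[
\Omega=\{(x,y):x>0,\ 0<y<hx\},\qquad h=\tan(\theta/2),
\]
where $y=0$ is the free face and $y=hx$ is the bisector. With $\nabla=(\partial_x,\partial_y,i)$, the strain is $e_{jk}=\frac12(\nabla_jU_k+\nabla_kU_j)$, its trace is $\dv U$, and the stress is $\Sigma=\lambda(\dv U)I+2e$. We put
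\begin{gather*}
\fQ_c(U)=\int_\Omega\big(\lambda|\dv U|^2+2|e(U)|^2-c^2|U|^2\big)\dd x\dd y,\\
\cV=\{U\in H^1(\Omega;\mathbb C^3):\ U_1+hU_2=U_3=0\text{ on }y=hx\}.
\end{gather*}
The form $\fQ_0$ on $\cV$ defines a self-adjoint operator $\mathfrak L_\theta$. The essential spectrum of the wedge starts at $c_R^2$, where $c_R\in(0,1)$ is the Rayleigh speed \cite{Kam}.

\begin{definition}
We denote by $c_1(\theta)^2\le c_2(\theta)^2\le\dots$ the eigenvalues of $\mathfrak L_\theta$ below $c_R^2$, repeated according to multiplicity. For $0<c\le c_R$ we let $N(\theta,c)=\#\{n:c_n(\theta)<c\}$, and $N(\theta)=N(\theta,c_R)$.
\end{definition}
Thus $N(\theta,c)=\ind\fQ_c$, where the index of a form is the supremum of the dimensions of the subspaces on which it is negative definite. The problem is to find the speeds $c_n(\theta)$ and their number when $\theta$ is small.

\subsubsection{Lagasse's law and the formal theories}
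Wedge waves were discovered numerically in 1972 by Lagasse \cite{La} and by Maradudin, Wallis, Mills and Ballard \cite{MWMB}; see also \cite{MMC}. Lagasse's computations led to the empirical law (see \cite{La,LMA})
\begin{equation}\label{lagasse}
c_n(\theta)\approx c_R\sin(n\theta),\qquad n\theta<\pi/2,
\end{equation}
which predicts about $\pi/(2\theta)$ modes.

Two kinds of formal theory followed. McKenna, Boyd and Thurston \cite{MBT} replaced the wedge by a Kirchhoff plate of linearly increasing thickness and solved that model; see also \cite{KP,Pa}. Krylov \cite{Kr89,Kr90} and Mozhaev \cite{Mo} used rays and a Bohr--Sommerfeld condition for the local flexural wave number. With the thin plate wave number this gives $c_n\approx\sqrt d\,n\theta$, and the number of modes is then roughly estimated by stopping at $c_R$ \cite[Section 2.1]{Kr19}. Thin plate theory, however, can only describe the modes with $n\theta\ll1$.

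\subsubsection{Rigorous results}
Kamotskii \cite{Kam} proved that a wedge wave exists when $\theta<\pi/2$. Zavorokhin and A.~Nazarov \cite{ZN} enlarged the range of angles. A.~Nazarov, S.~Nazarov and Zavorokhin \cite{NNZ} constructed a symmetric mode for $\theta$ close to $\pi$ and found the asymptotics of its speed. They describe the literature on slender wedges as being at the physical level of rigor. We know of no earlier proof of an asymptotic formula for $c_n(\theta)$ or $N(\theta)$ as $\theta\to0$.

\subsection{Main results and strategy of the proofs}

\subsubsection{A uniform quantization rule}
For $0<v<1$ let
\[
p=\sqrt{1-v^2/c_l^2},\qquad q=\sqrt{1-v^2},\qquad R(v)=\frac{(1+q^2)^2}{4pq}.
\]
The Rayleigh speed is the root of $R=1$. For $0<v<c_R$, the Rayleigh--Lamb equation
\begin{equation}\label{lamb}
\frac{\tanh q\tau}{\tanh p\tau}=R(v)
\end{equation}
has a unique root $\tau=\tau(v)>0$. We define
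\begin{equation}\label{defS}
S(c)=\frac2\pi\int_0^{\pi/2}\frac{\tau(c\sin\psi)}{\sin\psi}\dd\psi,\qquad S_R=S(c_R),\qquad n_*=\sqrt{n^2+\frac{1-3\nu}{2}}.
\end{equation}
We will see that $S$ is finite, continuous and strictly increasing on $(0,c_R]$.

\begin{theorem}\label{main}
For every $\eps>0$ there exists $\theta_0>0$ such that, for $0<\theta<\theta_0$,
\[
\Big\lfloor\frac{S_R}{\theta}-\eps\Big\rfloor\le N(\theta)\le\Big\lfloor\frac{S_R}{\theta}+\eps\Big\rfloor
\]
and
\[
\Big|\frac{S(c_n(\theta))}{\theta}-n_*\Big|\le\eps\qquad\text{for all }1\le n\le N(\theta).
\]
In particular, for small $\theta$ all the eigenvalues of $\mathfrak L_\theta$ below $c_R^2$ are simple.
\end{theorem}
So the number of flexural waves is exactly $\lfloor S_R/\theta\rfloor$, unless $S_R/\theta$ lies within $\eps$ of an integer. For the slowest modes we also get a rate, which justifies the plate model of \cite{MBT}.

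\begin{theorem}\label{low}
For each fixed $n\ge1$, $c_n(\theta)=\sqrt d\,n_*\theta+O(\theta^3)$. In particular $c_1(\theta)=\theta+O(\theta^3)$ for every $\nu$.
\end{theorem}

\subsubsection{Failure of Lagasse's law}
If $\tau(v)$ were $\artanh(v/c_R)$, then $S(c)$ would be $\arcsin(c/c_R)$, and Theorem \ref{main} would give \eqref{lagasse} to leading order. No material has this action.

\begin{theorem}\label{fail}
For every $\nu\in(-1,\frac12)$ we have $S_R>\pi/2$. Consequently $\lim_{\theta\to0}\theta N(\theta)>\pi/2$, and $c_n(\theta)\to S^{-1}(\pi/2)<c_R$ when $\theta\to0$ and $n\theta\to\pi/2$.
\end{theorem}

\paragraph{Strategy of the proof of Theorem \ref{main}.}
The problem is semiclassical in $x$ only, and its operator-valued symbol is the Lam\'e operator of a plate. We use a reduction of Born--Oppenheimer type, based on a WKB expansion with vector-valued amplitude and a Feynman--Hellmann formula; see \cite{Ma,BHR} for these techniques. The unknown is the normal displacement of the free face (compare the Dirichlet-to-Neumann reduction in \cite{HW}).

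The difficulty is uniformity at both ends of the wedge. At the tip, the effective symbol vanishes to fourth order. At infinity, the effective potential is exponentially small, and a remainder without decay could create infinitely many eigenvalues. We control the remainder at both ends and conjugate the effective operator to $T^2-1$, up to small terms, where $T$ is a Sturm--Liouville operator. Oscillation theory then gives the count.

\subsection{Organization of the paper}
Section \ref{S2} studies the plate and proves $S_R>\pi/2$. Section \ref{S3} constructs the effective operator, and Section \ref{S4} puts it in normal form. Theorems \ref{low} and \ref{main} are proved in Section \ref{S5}. The constants $C,\delta>0$ may change from line to line. They do not depend on small $h$ or on $c\in[0,c_R]$.

\section{The flexural branch of a plate}\label{S2}

\subsection{The dispersion function}
Let $s>0$, $\mathbf k=(k_1,k_3)\in\R^2$, $K=|\mathbf k|^2$ and $0\le c^2\le c_R^2K$. For fields $u(y)$ on $(0,s)$, with $\nabla=(ik_1,\partial_y,ik_3)$, consider
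\begin{equation}\label{plate}
\begin{gathered}
-\dv\Sigma(u)=c^2u,\\
u_2=1,\ \ \Sigma_{12}=\Sigma_{32}=0\ \text{ at }y=0,\qquad u_1=u_3=\Sigma_{22}=0\ \text{ at }y=s.
\end{gathered}
\end{equation}
When $u_2(0)=u_1(s)=u_3(s)=0$, integration by parts gives
\begin{equation}\label{null}
\int_0^s\lambda|\dv u|^2+2|e(u)|^2-c^2|u|^2=\int_0^s|u'|^2+(K-c^2)|u|^2+(\lambda+1)|\dv u|^2.
\end{equation}
Since $\lambda+1>0$, problem \eqref{plate} has a unique solution. It minimizes the left side of \eqref{null} among the fields with $u_2(0)=1$ and $u_1(s)=u_3(s)=0$. For $c>0$ it is $(u_1,u_3)=i\mathbf k(\varphi+\psi')$, $u_2=\varphi'+K\psi$, where
\[
\varphi=\frac{2K-c^2}{c^2}\,\frac{\sinh\mathsf p(s-y)}{\mathsf p\cosh\mathsf ps},\qquad
\psi=\frac2{c^2}\,\frac{\cosh\mathsf q(s-y)}{\cosh\mathsf qs},\qquad
\mathsf p^2=K-\frac{c^2}{c_l^2},\quad\mathsf q^2=K-c^2.
\]
The minimum is $-\Sigma_{22}(0)=s^{-1}F(s^2K,s^2c^2)$, with
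\[
F(X,Y)=\frac1Y\bigg(4X\sqrt{X-Y}\tanh\sqrt{X-Y}-(2X-Y)^2\,\frac{\tanh\sqrt{X-Y/c_l^2}}{\sqrt{X-Y/c_l^2}}\bigg).
\]
This function is analytic near the closed cone $\Gamma=\{0\le Y\le c_R^2X\}$. At the origin,
\begin{equation}\label{F0}
F(X,Y)=dX^2-Y+O(|X|^3+|XY|+Y^2).
\end{equation}
The variational characterization gives $F(X,0)>0$ for $X>0$. It also gives the Feynman--Hellmann formula $\partial_YF=-\int_0^1|u|^2<0$, where $s=1$.

Put $\mathsf g(w)=8w+w^3/(1-w)$. A direct computation yields
\begin{equation}\label{alg}
p^2R^2-q^2=\frac{v^2\mathsf g(v^2)}{16},\qquad p^2-q^2=\frac{v^2}{2(1-\nu)}.
\end{equation}
Hence $c_R$ is the unique root of $R=1$, it is simple, and $\mathsf g(c_R^2)=8/(1-\nu)$. Moreover $q/p<R<1$ on $(0,c_R)$. As $X\to\infty$ in $\Gamma$ we have, with all derivatives,
\begin{equation}\label{Finf}
F(X,Y)=\sqrt X\,F_\infty(Y/X)+O(e^{-\delta\sqrt X}),\qquad F_\infty(v^2)=4qv^{-2}(1-R(v)).
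\end{equation}
The function $F_\infty$ is positive on $[0,c_R^2)$ and has a simple zero at $c_R^2$.

\begin{lemma}\label{branch}
Equation \eqref{lamb} defines an increasing diffeomorphism $\tau:(0,c_R)\to(0,\infty)$. Define $W$, $V$ and $X_+$ on $(0,\infty)$ by
\[
W(v\tau(v))=v^{-2},\qquad V=W-c_R^{-2},\qquad X_+(\sigma)=\sigma^2W(\sigma).
\]
\begin{itemize}
\item[(i)] For $\sigma>0$, the only zero of $F(\cdot,\sigma^2)$ in $\Gamma$ is $X_+(\sigma)$, and $\partial_XF>0$ there. We have $V>0$ and $V'<0$.
\item[(ii)] $X_+$ extends analytically across $0$, with $X_+(\sigma)=\sigma/\sqrt d+O(\sigma^2)$.
\item[(iii)] $V(\sigma)=V_0e^{-2\gamma\sigma}(1+O(e^{-\delta\sigma}))$ as $\sigma\to\infty$, where $V_0>0$ and $\gamma=(c_R^{-2}-1)^{1/2}$. This formula may be differentiated.
\end{itemize}
\end{lemma}
\begin{proof}
We have
\[
F(\tau^2,\tau^2v^2)=\frac{4q\tau\tanh p\tau}{v^2}\,\Psi(\tau,v),\qquad\Psi=\frac{\tanh q\tau}{\tanh p\tau}-R(v).
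\]
The quotient in $\Psi$ has logarithmic $\tau$-derivative $2q/\sinh2q\tau-2p/\sinh2p\tau>0$, and it runs from $q/p$ to $1$. So $\Psi(\cdot,v)$ has exactly one zero if $v<c_R$, and none if $v=c_R$. At a zero, $\partial_YF<0$ gives $\partial_v\Psi<0$. Therefore $\tau'(v)>0$, and $\frac{\mathrm d}{\mathrm d\tau}\Psi(\tau,\sigma/\tau)>0$ at a zero. The limits of $\tau(v)$ are $0$ and $\infty$, because $F$ does not vanish on $\partial\Gamma\setminus\{0\}$. This proves the first assertion and (i).

By \eqref{F0}, the zeros near the origin satisfy $Y=dX^2(1+O(X))$, with an analytic right side. Taking a square root and inverting gives (ii).

For large $\sigma$, equation \eqref{lamb} reads $1-R(W^{-1/2})=2e^{-2\sigma\sqrt{W-1}}(1+O(e^{-\delta\sigma}))$. Its left side has a simple zero at $W=c_R^{-2}$. The implicit function theorem gives (iii) for $\sigma$ in a complex half-strip, and Cauchy's estimates give the derivatives.
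\end{proof}

We compute the area under the graph of $(W-c^{-2})_+^{1/2}$ by horizontal slices and put $v=c\sin\psi$. This gives
\begin{equation}\label{action}
S(c)=\frac2\pi\int_0^\infty\big(W(\sigma)-c^{-2}\big)_+^{1/2}\dd\sigma.
\end{equation}
Thus $S$ is finite, continuous and strictly increasing on $(0,c_R]$. Since $\tau(v)\sim v/\sqrt d$, we also have $S(c)\sim c/\sqrt d$ as $c\to0$.

\subsection{A factorization}
We choose a smooth function $B$ on $[0,\infty)$ with $\frac34X_+\le B\le\frac54X_+$, such that
\[
B(\sigma)=\tfrac12\big(X_+(\sigma)-X_+(-\sigma)\big)\ \text{ near }0,\qquad B=X_+\ \text{ on }[1,\infty).
\]
Let $A=B-X_+$. Near $0$, both $A$ and $B/\sigma$ are analytic functions of $\sigma^2$. On $[0,\infty)$,
\begin{equation}\label{AB}
|A|\le B/3,\qquad B\ge\delta\sigma,\qquad|A|+|B-\sigma/\sqrt d|\le C\sigma^2.
\end{equation}
We have
\begin{equation}\label{factor}
F(X,\sigma^2)=G(X,\sigma^2)\big((X+A(\sigma))^2-B(\sigma)^2\big),
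\end{equation}
where $G$ is smooth and positive on $\Gamma$, analytic at the origin, and $G(0,0)=d$. Indeed, the last factor is $(X-X_+)(X+2B-X_+)$, so Lemma \ref{branch}(i) applies away from the origin. Near the origin it is $(X-X_+(\sigma))(X-X_+(-\sigma))$, which is the Weierstrass polynomial of $F$.

\subsection{Proof of Theorem \ref{fail}}
Let $\tau=\tau(v)$ and $Z=\tanh q\tau$, so that $\tanh p\tau=Z/R$. The inequality $q\sinh p\tau>p\sinh q\tau$ becomes $p^2(R^2-Z^2)<q^2(1-Z^2)$. With $q_R=\sqrt{1-c_R^2}$, \eqref{alg} gives
\[
Z^2>\frac{\mathsf g(v^2)}{\mathsf g(c_R^2)}\ge\frac{q_R^2v^2}{q^2c_R^2}.
\]
The last step holds because $(1-w)\mathsf g(w)/w=8-8w+w^2$ decreases on $[0,1]$. Put $v=c_R\sin\psi$ and $\tan\phi=q_R\tan\psi$. Then $\sin\phi=q_Rv/(qc_R)$ and $\mathrm d\psi/(q\sin\psi)=\mathrm d\phi/\sin\phi$. Since $\tau=q^{-1}\artanh Z$,
\[
S_R>\frac2\pi\int_0^{\pi/2}\frac{\artanh(\sin\phi)}{\sin\phi}\dd\phi
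=\frac2\pi\int_0^1\!\!\int_0^{\pi/2}\frac{\mathrm d\phi\dd r}{1-r^2\sin^2\phi}=\frac\pi2.
\]
The other assertions of Theorem \ref{fail} follow from Theorem \ref{main}. \qed

\section{The effective operator}\label{S3}

\subsection{Reduction to the free face}
From now on $s=hx$. Let $\cV_0=\{U\in\cV:U_2=0\text{ on }y=0\}$. A point has zero capacity, so smooth compactly supported fields that vanish near the vertex are dense in $\cV$ and in $\cV_0$.

If $U\in\cV_0$, then on each side of $\Omega$ either its normal part or its tangential part vanishes. The integration by parts behind \eqref{null} therefore leaves no boundary term:
\begin{equation}\label{coer}
\fQ_c(U)=\int_\Omega|\partial_xU|^2+|\partial_yU|^2+(1-c^2)|U|^2+(\lambda+1)|\dv U|^2,\qquad U\in\cV_0.
\end{equation}
The boundary conditions also give, for almost every $x$,
\begin{equation}\label{poinc}
\sup_{0<y<s}|U(x,y)|^2\le Cs\int_0^s|\partial_yU|^2\dd y,\qquad U\in\cV_0.
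\end{equation}
For $f\in C_c^\infty(0,\infty)$ we can thus define the quadratic form
\[
\mathfrak e(f)=h\min\{\fQ_c(U):U\in\cV,\ U_2(\cdot,0)=f\}.
\]
For any competitor $U$ we have
\begin{equation}\label{defect}
h\fQ_c(U)-\mathfrak e(f)=h\sup_{0\ne\tilde U\in\cV_0}|\fQ_c(U,\tilde U)|^2/\fQ_c(\tilde U).
\end{equation}
The minimizer depends linearly on $f$. By \eqref{coer}, the map $U\mapsto U_2(\cdot,0)$ is injective on every negative subspace of $\fQ_c$. Hence
\begin{equation}\label{schur}
N(\theta,c)=\ind\mathfrak e.
\end{equation}

\subsection{Symbols}
Fix a smooth nondecreasing function $\ell(t)$, equal to $e^t$ for $t\le-1$ and to $1$ for $t\ge0$. We replace $x$ by the variable $t\in\R$ defined by $s=\int_{-\infty}^t\ell$. Then
\[
\ell\,\partial_x=h\partial_t,\qquad h\dd x=\ell\dd t,\qquad\ell\asymp\min(s,1).
\]
Unless otherwise indicated, norms are those of $L^2(\R,\mathrm dt)$. We write $\Op$ for the semiclassical Weyl quantization, $\#$ for its product, and $D=-ih\partial_t$. With $t_-=\max(-t,0)$, we introduce the weights
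\[
\omega=\begin{cases}1&\text{if }c\le c_R/2,\\(1+s^2)^{-2}&\text{if }c>c_R/2,\end{cases}
\qquad\qquad\varpi=\omega\langle t_-\rangle^{-4}.
\]
The two ranges of $c$ are treated in parallel. The class $S^k(w)$ consists of the symbols all of whose derivatives are $O(w(t)\jx^k)$, uniformly in $h$ and $c$. We let
\[
\cT^k=\{a\in S^k(1):\partial_ta\in S^k(\varpi)\}.
\]
Every $a\in\cT^k$ has a limit $a(-\infty,\xi)$.

\begin{definition}
A symbol in $\cT^k$ is \emph{regular} if it does not depend on $h$ and if, near $(s,\xi)=(0,0)$, it is an analytic function of $(s^2,c^2s^2,\xi)$. A symbol $a$ is \emph{good of order $k$} if it is real and even in $\xi$, if $a(-\infty,0)=0$ for all $h$, and if
\[
a=a_0+h^2a_2+h^4a_4+h^6a_6,
\]
where $a_0,a_2,a_4\in\cT^k$ are regular, $a_6\in\cT^k$, and $a_2,a_4,a_6\in S^k(\omega)$.
\end{definition}

We use the standard calculus with order functions \cite[Chapter 4]{Zw}. In the expansion of $a\#b$, every term except $ab$ contains a $t$-derivative of $a$ or of $b$, and so does the integral remainder. If $a\in\cT^k$ and $b\in\cT^{k'}$, all these terms therefore lie in $S^{k+k'}(\varpi)$, up to their powers of $h$. In particular $a\#b$ and $ab$ have the same limit at $t=-\infty$. The same remarks apply to a change of quantization.

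\subsection{WKB construction}
\begin{proposition}\label{eff}
There are good symbols $a^\pm$ of order $1$, which share the same $a_0,a_2,a_4$, such that
\[
\langle\Op(a^-)f,f\rangle\le\mathfrak e(f)\le\langle\Op(a^+)f,f\rangle,\qquad f\in C_c^\infty(\R).
\]
Their principal part is $a_0=(\ell/s)F(X,c^2s^2)$, where $X=s^2K$ and $K=1+\xi^2/\ell^2$.
\end{proposition}

The minimizer defining $\mathfrak e(f)$ solves
\begin{equation}\label{bvp}
\begin{gathered}
-\dv\Sigma=c^2U\text{ in }\Omega,\qquad U_2=f,\ \ \Sigma_{12}=\Sigma_{32}=0\text{ on }y=0,\\
U_1+hU_2=U_3=\Sigma_{22}-2h\Sigma_{12}+h^2\Sigma_{11}=0\text{ on }y=s.
\end{gathered}
\end{equation}
We seek $U=\Op_L(u(\cdot,y,\cdot))f$, where $\Op_L$ is the left quantization and $u(t,y,\xi)\sim\sum h^ju^j$. On the amplitude, $\partial_x$ acts as $\ell^{-1}(i\xi+h\partial_t)$. So $u^0$ solves \eqref{plate} with $\mathbf k=(\xi/\ell,1)$. Each following $u^j$ solves an inhomogeneous version of \eqref{plate}, with $u^j_2=0$ at $y=0$ and with data computed from the previous terms. By \eqref{null} this determines $u^j$ uniquely.

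\begin{lemma}\label{ampl}
Let $\varkappa=\jx/\ell$. For all $j,k,k',l\ge0$ there are $C,\delta>0$ such that
\[
|\partial_t^k\partial_\xi^{k'}\partial_y^lu^j|\le C\jx^{-j}\varkappa^le^{-\delta\varkappa y},\qquad0\le y\le s.
\]
If $j+k\ge1$, the right side may be multiplied by $e^{-\delta s}$. For $t\le-1$, it may be multiplied by $s$ when $u^j$ is replaced by $(\partial_t+y\partial_y)u^j$.
\end{lemma}
\begin{proof}
In the variable $\varkappa y$, problem \eqref{plate} has bounded constant coefficients, on an interval of length $\varkappa s\ge\max(s,\jx/C)$. By \eqref{null} it is uniformly coercive in $H^1$. Indeed, either $K/\varkappa^2=(\xi^2+\ell^2)/\jx^2\ge\frac12$, or the length is bounded and Poincar\'e's inequality applies. Coercivity survives conjugation by $e^{\delta\varkappa y}$ for small $\delta$.

Hence, if the source and the boundary data of the rescaled problem are $O(e^{-\delta\varkappa y})$, the solution and its derivative are $O(e^{-\delta\varkappa y/2})$. Higher $y$-derivatives are read from the equation. This settles the case $j=k=k'=0$.

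We continue by induction on $j$ and on $k+k'$. Each $\partial_t^k\partial_\xi^{k'}u^j$ solves a problem of the same type, with data of two kinds.
\begin{itemize}
\item The first kind comes from differentiating $\xi/\ell$, whose derivatives are $O(\varkappa)$, or from replacing a factor $i\xi/\ell$ by $\ell^{-1}\partial_t$. Such a replacement raises $j$ by one and gains $\jx^{-1}$.
\item The second kind is located at $y=s$. It comes from the factors $h$ in \eqref{bvp}, or from the motion of the end point, which produces $\ell\partial_y$. These data are bounded by a power of $\jx$ times $e^{-\delta\varkappa s}$. After decreasing $\delta$, they gain $e^{-\delta s}$ and any power of $\jx^{-1}$.
\end{itemize}
This proves the first bound. For $t\ge0$ we have $\ell=1$. So, when $j+k\ge1$, the data of the first kind only involve terms for which $j+k\ge1$ as well. The factor $e^{-\delta s}$ follows by the same induction.

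Finally, for $t\le-1$ we use $\mathsf y=y/s\in(0,1)$. Then
\begin{equation}\label{tipgrad}
s\nabla=\big(i\xi+h(s\partial_s-\mathsf y\partial_{\mathsf y}),\ \partial_{\mathsf y},\ is\big).
\end{equation}
After multiplication by powers of $s$, the coefficients depend on $t$ only through $s$ and $c^2s^2$, polynomially. A $t$-derivative at fixed $\mathsf y$ thus gains a factor $s$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{eff}]
Put $u=\sum_{j\le5}h^ju^j-h^6(u^5_2,0,0)$ and $Jf=\Op_L(u)f$. This field satisfies the essential boundary conditions exactly and decays rapidly in $t$. So it is a competitor for $\mathfrak e(f)$.

We use $\mathsf y=y/s$ for all $t$, and the measure $\mu=\mathrm d\mathsf y+\delta_0+\delta_1$ on $[0,1]$. For $\tilde U\in\cV_0$ or $\tilde U=Jf$, Green's formula gives
\begin{equation}\label{green}
h\fQ_c(Jf,\tilde U)=\langle\Op_L(a^\sharp)f,\tilde U_2|_{y=0}\rangle+h^6\int\langle\Op_L(\rho)f,\tilde U\rangle\dd\mu.
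\end{equation}
Here $a^\sharp=-\ell\,\Sigma_{22}(u)|_{y=0}$ is a polynomial in $h$ with constant term $a_0$, and $h^6\rho$ collects the residuals in \eqref{bvp}. By Lemma \ref{ampl}, the coefficients of $a^\sharp$ lie in $\cT^1$, and all except $a_0$ lie in $S^1(\omega)$. The lemma also gives, uniformly at fixed $\mathsf y$,
\[
u\in S^0(1),\qquad\partial_tu\in S^0(\langle t_-\rangle^{-4}),\qquad\rho,\ (s/\ell)^{1/2}\rho\in\cT^0\cap S^0(\omega).
\]
From \eqref{coer}, \eqref{poinc}, \eqref{defect} and \eqref{green} we get
\begin{equation}\label{resid}
0\le h\fQ_c(Jf)-\mathfrak e(f)\le Ch^{12}\int\|(s/\ell)^{1/2}\Op_L(\rho)f\|^2\dd\mu.
\end{equation}
Let $a^+$ be the Weyl symbol of the form $h\fQ_c(Jf)$. Let $a^-$ be the symbol obtained by subtracting the right side of \eqref{resid}. Both are real. Both equal the Weyl symbol of $\Op_L(a^\sharp)$ modulo $h^6(\cT^0\cap S^0(\omega))$. They thus have expansions $\sum_{j\le5}h^ja_j+h^6a^\pm_6$ with the required bounds. Three points remain.

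\emph{Regularity.} By \eqref{tipgrad}, and since \eqref{plate} is uniquely solvable for $\mathbf k=0$ and $c=0$, the $u^j$ are analytic in $(s,c^2s^2,\xi)$ near the origin, at fixed $\mathsf y$. The equations are invariant under $(s,u_3)\mapsto(-s,-u_3)$. So $a^\sharp$ is even in $s$, and $a_0,\dots,a_5$ are regular.

\emph{Parity.} The construction intertwines $f\mapsto\bar f$ with $U\mapsto(\bar U_1,\bar U_2,-\bar U_3)$. Hence $a^\pm$ and all the $a_j$ are even in $\xi$. The formal equations are also invariant under $(h,\xi,u_1)\mapsto(-h,-\xi,-u_1)$. The passage to Weyl symbols involves powers of $h\partial_t\partial_\xi$ and respects this symmetry. Therefore $a_j$ has parity $(-1)^j$ in $\xi$ for $j\le5$, and $a_1=a_3=a_5=0$.

\emph{The value at $(-\infty,0)$.} At $s=\xi=0$ the equations are solved exactly by the rigid translation $(-h,1,0)$. By uniqueness, $u$ takes this value there. So $a^\sharp$ and $\rho$ vanish at this point, and $a^\pm(-\infty,0)=0$.
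\end{proof}

\subsection{The tip}
For $w\in C_c^\infty(0,\infty)$ consider the energy of the tapered Kirchhoff plate of \cite{MBT},
\begin{equation}\label{kirch}
\begin{aligned}
\mathfrak k(w)&=\int_0^\infty x^3\big(|w''-w|^2+(1-\nu)(|w|^2)''\big)\dd x\\
&=\int_0^\infty\big(x|(1-\partial_x^2)(xw)|^2+(2-6\nu)x|w|^2\big)\dd x.
\end{aligned}
\end{equation}
The second line follows by integration by parts.

\begin{lemma}\label{tip}
For $c=0$ and a fixed function $w$ of $x$, we have $\mathfrak e(w)=dh^4\mathfrak k(w)+o(h^4)$.
\end{lemma}
\begin{proof}
We use the competitor
\[
U=(s-y)(w',0,iw)+(w+\zeta)(-h,1,0),\qquad\zeta=-\frac\lambda{\lambda+2}\Big(sy-\frac{y^2}2\Big)(w''-w).
\]
Up to $O(h^2)$, its strains are $e_{12}=e_{32}=0$ and
\[
(e_{11},e_{13},e_{33},e_{22})=(s-y)\Big(w'',\ iw',\ -w,\ -\frac\lambda{\lambda+2}(w''-w)\Big).
\]
This gives $\fQ_0(U)=dh^3\mathfrak k(w)+O(h^4)$.

The support of $U$ has area $O(h)$. The stresses $\Sigma_{j2}$ are $O(h^2)$. The other stresses and their $x$-derivatives are $O(h)$, and these stresses are $O(h^2)$ on the bisector. Let $\tilde U\in\cV_0$. In $\fQ_0(U,\tilde U)$ we integrate by parts the terms containing $\partial_x\tilde U$ and apply \eqref{poinc}. We find $|\fQ_0(U,\tilde U)|\le Ch^{5/2}\|\partial_y\tilde U\|_{L^2(\Omega)}$. We conclude by \eqref{coer} and \eqref{defect}.
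\end{proof}

\section{Normal form}\label{S4}
Let $\alpha=A(cs)/s^2$ and $\beta=B(cs)/s^2$, so that $\beta-\alpha=c^2W(cs)$. For $c>0$ we put
\[
\Lambda=\frac{c^2}{dh^2},\qquad T=\beta^{-1}(1-\partial_x^2+\alpha)\quad\text{in }L^2(\R_+,\beta\dd x),
\]
and we denote the norm of this space by $\|\cdot\|_\beta$. The weight $\beta$ behaves like a multiple of $1/x$ at $0$ and tends to a positive constant at infinity. So both end points are in the limit point case, and $T$ is essentially self-adjoint on $C_c^\infty(0,\infty)$. Its form domain is $H^1_0(\R_+)$, and $T\ge-\frac13$ by \eqref{AB}. This section proves the following reduction.

\begin{proposition}\label{red}
There are $C_0,h_0>0$ such that, for $h<h_0$ and $0<c\le c_R$, we have $\ind\mathfrak t^+\le N(\theta,c)\le\ind\mathfrak t^-$, where, for $g$ in the domain of $T$,
\[
\mathfrak t^\pm(g)=\|Tg\|_\beta^2-\|g\|_\beta^2+\frac{2-6\nu}{\Lambda}\|\omega^{1/2}g\|_\beta^2\pm C_0h^2\big(\|\omega^{1/2}Tg\|_\beta^2+\|\omega^{1/2}g\|_\beta^2\big).
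\]
\end{proposition}

\subsection{The model and the conjugation}
The function $\beta/c$ extends to $c=0$, with value $1/(\sqrt d\,s)$. We put $\chi=(\ell^3\beta/c)^{1/2}$ and
\[
\cP=\ell^2\chi^{-1}(1-\partial_x^2+\alpha)\chi=-h^2(\partial_t^2+\gamma_1\partial_t+\gamma_0)+\ell^2(1+\alpha).
\]
Here $\gamma_1=2\chi'/\chi-\ell'/\ell$ and $\gamma_0=\chi''/\chi-\ell'\chi'/(\ell\chi)$, where primes denote $t$-derivatives. With $\sigma=cs$, we have $\chi^2=s^2B(\sigma)/\sigma$ for $t\le-1$, and $\chi^2=cB(\sigma)/\sigma^2$ for $t\ge0$. By Lemma \ref{branch}, $\gamma_0$ and $\gamma_1$ are regular and lie in $S^0(\omega)$, and $|\gamma_0|+|\gamma_1-1|\le C\ell^2$. The functions $\ell^2\alpha$, $(\ell^2\beta)^2$ and $(\ell^2\beta/c)^2$ are regular as well. Hence the form
\[
\mathfrak m(f)=\|\cP f\|^2-\|\ell^2\beta f\|^2+(2-6\nu)dh^2\|\omega^{1/2}\ell^2(\beta/c)f\|^2
\]
has a good Weyl symbol $m=m_0+h^2m_2+h^4m_4$ of order $4$, with
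\[
m_0=(\ell/s)^4\big((X+A(cs))^2-B(cs)^2\big).
\]
By \eqref{kirch}, $\mathfrak m(f)=h^4\mathfrak k(f)$ when $c=0$ and $f$ is supported in $t\le-1$.

\begin{lemma}
The symbol $b=(m_0/a_0)^{1/2}$ is regular of order $3/2$. It satisfies $b\ge\delta\jx^{3/2}$ and $b(-\infty,0)^2=1/d$.
\end{lemma}
\begin{proof}
Let $Y=c^2s^2$, and fix $X_0$ large. We distinguish three regions.

If $X\le X_0$, then $s$ and $\xi$ are bounded, and $a_0/m_0=(s/\ell)^3G(X,Y)$ by \eqref{factor}. The assertions follow from the properties of $G$.

If $X\ge X_0$ and $Y\le c_R^2X/4$, then $a_0\asymp\jx$ by \eqref{Finf}. Also $m_0\asymp\jx^4$, because $X_+(\sigma)\le\sigma^2/c_R^2+C$. The estimates for $b$ follow from those for $a_0$ and $m_0$.

In the remaining region $c\ge c_R/2$, $K\le4$, and $s$ is large. There $m_0=K^2-K_+^2$, with $K_+=c^2W(cs)=c^2/c_R^2+O(e^{-\delta s})$. As a function of $K$, the symbol $a_0$ vanishes at $K_+$. So $a_0/(K-K_+)$ is the mean of $\partial_Ka_0$ between $K_+$ and $K$. By \eqref{Finf} it equals
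\[
\frac{\sqrt K\,F_\infty(c^2/K)}{K-c^2/c_R^2}+O(e^{-\delta s}),
\]
with all derivatives. The first term is smooth, positive and independent of $t$.
\end{proof}

For small $h$, the elliptic operator $\Op(b)$ has a pseudodifferential inverse \cite[Chapters 4 and 8]{Zw}. It is thus a bijection of the Schwartz space, in which $C_c^\infty$ is dense. So $\Op(a^\pm)$ and $\Op(b\#a^\pm\#b)$ have the same index on $C_c^\infty(\R)$.

The symmetric product $b\#a^\pm\#b$ expands in even powers of $h$. It is good of order $4$, with principal part $m_0$. For either sign we therefore have a good symbol
\[
r=b\#a^\pm\#b-m=h^2r_2+h^4r_4+h^6r_6.
\]

\begin{lemma}\label{jet}
We have $|r_2(t,0)|\le C\omega(\ell^4+c^2\ell^2)$ and $|\partial_\xi^2r_2(t,0)|\le C\omega\ell^2$.
\end{lemma}
\begin{proof}
Take $c=0$, and give degree one to each of $s,\xi,h$. Since $a^\pm$ and $m$ are good, \eqref{F0} shows that the Taylor series of $a_0+h^2a_2+h^4a_4$ and of $m$ start in degree four. Call their quartic parts $a^{[4]}$ and $m^{[4]}$.

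We test both symbols on $f(t)=w(e^t/h)$, with $w\in C_c^\infty(0,\infty)$, and rescale by $s=hx$, $\xi=h\xi'$. The Wigner function of $w$ in the variable $\log x$ has compact support in $\log x$ and decays rapidly in $\xi'$. By dominated convergence, $h^{-4}\langle\Op(a^\pm)f,f\rangle$ tends to the value at $w$ of the form with Weyl symbol $a^{[4]}(x,\xi',1)$. The same holds for $m$. Proposition \ref{eff} and Lemma \ref{tip} then give $a^{[4]}=d\,m^{[4]}$.

The terms of the product $\#$ are built from $h\partial_\xi$ and $s\partial_s$, which preserve the degree. So the quartic part of $b\#a^\pm\#b$ is $d^{-1}a^{[4]}=m^{[4]}$. Thus the Taylor series of $r_2$ in $(s^2,c^2s^2,\xi^2)$ contains none of the monomials $1$, $s^2$, $\xi^2$. This holds in both ranges of $c$, since changing $\omega$ only alters $m_2$ by $O(s^4)$. Together with $r_2\in S^4(\omega)$, this proves the lemma.
\end{proof}

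\subsection{Control of the remainder}
We introduce the norm
\[
\|f\|_*^2=\|D^2f\|^2+\|(h+\ell)Df\|^2+\|(h+\ell)\ell f\|^2.
\]

\begin{lemma}\label{rem}
For $f\in C_c^\infty(\R)$, $\ |\langle\Op(r)f,f\rangle|\le Ch^2\big(\|\omega^{1/2}f\|_*^2+c^2\|\omega^{1/2}\ell f\|^2\big)$.
\end{lemma}
\begin{proof}
For a symbol $a$ that is even in $\xi$, let $a^\flat=(a-a(t,0))/\xi^2$. We have the exact identity
\[
\Op(a)=a(t,0)+D\Op(a^\flat)D-\tfrac14h^2\Op(\partial_t^2a^\flat).
\]
We apply it to $r_2$ and include the last term in $r_4$. We apply it to the new $r_4$ and include the last term in $r_6$. These changes preserve the symbol classes and the vanishing at $(-\infty,0)$. In particular $|r_4(t,0)|\le C\omega\ell^2$ and $|r_6(t,0)|\le C\omega\langle t_-\rangle^{-3}$. Finally we apply the identity to $r_6$ and to $r_2^\flat$. By Lemma \ref{jet},
\begin{align*}
h^{-2}\Op(r)={}&D^2\Op(\rho_1)D^2+h^2D\Op(\rho_2)D+h^6\Op(\rho_3)\\
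&+D\,O(\omega\ell^2)\,D+\omega\,O\big(\ell^4+c^2\ell^2+h^2\ell^2+h^4\langle t_-\rangle^{-3}\big).
\end{align*}
Here $\rho_1\in S^0(\omega)$, $\rho_2\in S^2(\omega)$, $\rho_3\in S^2(\varpi)$, and the $O$'s are functions of $t$.

We estimate the first three terms by the Calder\'on--Vaillancourt theorem with weights. Commuting $\omega^{1/2}$ with $D$ only produces factors $O(h\ell^2)$. The terms containing $\langle t_-\rangle^{-3}$ or $\varpi$ are controlled by the inequality
\[
\int\langle t_-\rangle^{-3}|f|^2\dd t\le C\big(\|f'\|^2+\|\ell^2f\|^2\big),
\]
applied to $\omega^{1/2}f$. It holds because $|f(t)|^2\le C|t|\,(\|f'\|^2+\|\ell^2f\|^2)$ for $t\le-1$.
\end{proof}

\begin{lemma}\label{ell}
For small $h$, $\ \|\omega^{1/2}f\|_*+c\|\omega^{1/2}\ell f\|\le C\big(\|\omega^{1/2}\cP f\|+\|\omega^{1/2}\ell^2\beta f\|\big)$.
\end{lemma}
\begin{proof}
Let $\cP_0=-h^2(\partial_t^2+\partial_t)+\ell^2$. Integration by parts gives
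\begin{gather*}
\|\cP_0f\|^2=\|D^2f\|^2+h^2\|Df\|^2+2\|\ell Df\|^2+\|\ell^2f\|^2+O(h^2\|\ell f\|^2),\\
\operatorname{Re}\langle\cP_0f,\ell f\rangle=I-\frac{h^2}2\int(\ell'-\ell)'|f|^2,\qquad I=\int\ell\big(h^2|f'|^2+\ell^2|f|^2\big).
\end{gather*}
The function $(\ell'-\ell)'$ is supported in $[-1,0]$, so its contribution is $O(h^2I)$. We have both $I\ge h\int(\ell^2)'|f|^2$ and $I\ge\int\ell^3|f|^2$. Hence $I\ge\delta h\|\ell f\|^2$. It follows that $h\|\ell f\|\le C\|\cP_0f\|$, and then that $\|f\|_*\le C\|\cP_0f\|$.

Now $\omega^{1/2}\cP\omega^{-1/2}=\cP_0+\ell^2\alpha+O(h\ell^2)D+O(h^2\ell^2)$. The last two terms are bounded by $Ch\|\cdot\|_*$ and can be absorbed. Since $|\alpha|\le\beta$, this gives the bound for $\|\omega^{1/2}f\|_*$. The other term is handled by $c\ell\le C\ell^2(1+\beta)$, which follows from \eqref{AB}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{red}]
By Lemmas \ref{rem} and \ref{ell},
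\[
|\langle\Op(b\#a^\pm\#b)f,f\rangle-\mathfrak m(f)|\le C_0h^2\big(\|\omega^{1/2}\cP f\|^2+\|\omega^{1/2}\ell^2\beta f\|^2\big).
\]
Put $g=\chi f$. Then $\cP f=\ell^2\beta\chi^{-1}Tg$ and $(\ell^2\beta\chi^{-1})^2\dd t=ch\,\beta\dd x$. So the forms of $\Op(b\#a^\pm\#b)$ lie between $ch\,\mathfrak t^-(g)$ and $ch\,\mathfrak t^+(g)$. We conclude by \eqref{schur} and Proposition \ref{eff}, since $C_c^\infty(0,\infty)$ is a core for $T$.
\end{proof}

\section{Quantization}\label{S5}

\subsection{Slow modes: proof of Theorem \ref{low}}
Fix $M>0$ and let $0<c\le Mh$. For small $h$ we have $\omega=1$. By \eqref{AB}, uniformly in $x$,
\[
\alpha=O(h^2),\qquad\Lambda^{-1/2}\beta=x^{-1}+O(h^2).
\]
So $T>0$, and the reciprocal of the Rayleigh quotient of $\sqrt\Lambda\,T$ is
\[
\frac{\int x^{-1}|g|^2\dd x}{\int(|g'|^2+|g|^2)\dd x}+O(h^2),\qquad g\in H_0^1(\R_+).
\]
The Coulomb problem $-g''+g=\mu g/x$, $g(0)=0$, has the eigenvalues $\mu=2n$. Hence the min-max values of $\sqrt\Lambda\,T$ are $\mu_n=2n+O(h^2)$ for each $n$. By the spectral theorem,
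\[
\ind\mathfrak t^\pm=\#\{n:(1\pm C_0h^2)\mu_n^2+2-6\nu<(1\mp C_0h^2)\Lambda\}.
\]
Note that $4n^2+2-6\nu=4n_*^2$. By Proposition \ref{red}, $N(\theta,c)\ge n$ if $\Lambda\ge4n_*^2+C_{n,M}h^2$, and $N(\theta,c)<n$ if $\Lambda\le4n_*^2-C_{n,M}h^2$. Taking $M$ large, we get $c_n^2=dh^2(4n_*^2+O(h^2))$. Since $2h=\theta+O(\theta^3)$, the theorem follows. \qed

\subsection{Fast modes and the Rayleigh threshold}
We put $\Phi=S(c)/(2h)$. Then $\Phi\asymp c/h$ and $\Phi=S(c)/\theta+O(\theta)$.

\begin{proposition}\label{fast}
Let $\eps>0$. Along any sequence with $h\to0$, $c\le c_R$ and $c/h\to\infty$, we eventually have
\[
\#\{n\ge1:n<\Phi-\eps\}\le N(\theta,c)\le\#\{n\ge1:n<\Phi+\eps\}.
\]
\end{proposition}
\begin{proof}
\emph{Reduction to second order.} Let $H=T-1\ge-\frac43$. Take $\epsilon_1=C_1h^2/c^2$ with $C_1$ large, and note that $\epsilon_1\to0$. Then
\[
\big|\mathfrak t^\pm(g)-\|Hg\|_\beta^2-2\langle Hg,g\rangle_\beta\big|\le\epsilon_1\big(\|Hg\|_\beta^2+\|\omega^{1/2}g\|_\beta^2\big).
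\]
Put $H_\pm=H\pm\epsilon_1\omega$. We have $\|Hg\|_\beta^2\le\frac98\|H_+g\|_\beta^2+9\epsilon_1^2\|\omega^{1/2}g\|_\beta^2$. For $\epsilon_1\le\frac1{10}$ this yields
\[
\mathfrak t^-(g)\ge2\langle H_-g,g\rangle_\beta,\qquad\mathfrak t^+(g)\le\tfrac54\|H_+g\|_\beta^2+2\langle H_+g,g\rangle_\beta.
\]
Since $\frac54z^2+2z<0$ on $[-\frac43,0)$, Proposition \ref{red} gives $\ind H_+\le N(\theta,c)\le\ind H_-$.

In the variable $\sigma=chx$, the number $\ind H_\pm$ counts the negative Dirichlet eigenvalues of $-h^2\partial_\sigma^2-Q+E$, where
\[
Q=W-c^{-2}=V-\eta,\qquad\eta=c^{-2}-c_R^{-2}\ge0,\qquad|E|\le Ch^2c^{-2}\omega W.
\]
It suffices to argue along a subsequence on which $\eta/h^2$ has a limit in $[0,\infty]$.

\emph{Pr\"ufer angles.} Let $\sigma_*$ be the zero of $Q$, with $\sigma_*=\infty$ if $\eta=0$. On $(0,\sigma_*)$ we put
\[
\phi=h^{-1}\int_0^\sigma\sqrt Q,\qquad\tilde\phi=h^{-1}\int_\sigma^{\sigma_*}\sqrt Q.
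\]
By \eqref{action}, $\phi+\tilde\phi=\pi\Phi$. The Liouville transformation $z=Q^{1/4}g$ \cite[Chapter 6]{Ol} turns $h^2g''+(Q-E)g=0$ into
\[
z_{\phi\phi}+(1-\Theta)z=0,\qquad\Theta=E/Q-h^2Q^{-3/4}(Q^{-1/4})''.
\]
Let $g_0$ be the solution vanishing at $0$, and $g_\infty$ the principal solution at infinity. We take each positive near its end point. Let $\vartheta_0=\arg(z_\phi+iz)$ for $g_0$, normalized to equal $j\pi$ at its $j$-th positive zero. Let $\vartheta_\infty=\arg(-z_\phi+iz)$ for $g_\infty$, normalized to equal $j\pi$ at its $j$-th zero from the right. By Sturm's oscillation theory \cite[Chapter 14]{We},
\begin{equation}\label{sturm}
\ind H_\pm=\#\{n\ge1:n\pi<\vartheta_0(\sigma)+\vartheta_\infty(\sigma)\},\qquad0<\sigma<\sigma_*.
\end{equation}
Fix a large $L$, and define $\sigma_1,\sigma_2$ by $\phi(\sigma_1)=\tilde\phi(\sigma_2)=L$. As $\Phi\to\infty$, we eventually have $\sigma_1<\sigma_2$. Below, $o_L(1)$ denotes a quantity that tends to $0$ as $L\to\infty$.

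\emph{The middle region.} Let $\hat\sigma=\min(1,\sigma)$ and $\varrho=\min(\hat\sigma,\sigma_*-\sigma)$. Lemma \ref{branch} gives $-V'\asymp V/\hat\sigma$ and $|V''|\le CV/\hat\sigma^2$. Hence
\[
Q\ge V(\sigma)-V(\sigma+\varrho)\ge\delta V\varrho/\hat\sigma,\qquad|Q'|\le CQ/\varrho,\qquad|Q''|\le CQ/\varrho^2.
\]
On $(0,\sigma_*)$ we have $c^{-2}\le W\le C/\hat\sigma$, so $|E|\le Ch^2/\varrho^2$. Therefore $|\Theta|\le Ch^2/(\varrho^2Q)$.

Next we claim that $h\min(\phi,\tilde\phi)\le C\varrho\sqrt Q$. If $\varrho=\sigma$, this follows from $\int_0^\sigma\sqrt V\le C\sigma\sqrt V$. If $\varrho=1$, it follows from $\int_\sigma^\infty\sqrt V\le C\sqrt V$. If $\varrho=\sigma_*-\sigma$, it holds because $Q$ decreases. Thus $|\Theta|\le C\min(\phi,\tilde\phi)^{-2}$. Since $\partial_\phi\vartheta_0=1-\Theta\sin^2\vartheta_0$,
\begin{equation}\label{mid}
\vartheta_0(\sigma_2)-\vartheta_0(\sigma_1)=\pi\Phi-2L+O(1/L).
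\end{equation}

\emph{The tip.} Put $\sigma=\sqrt d\,h^2u$. The equation becomes $g_{uu}+u^{-1}(1+o(1))g=0$, uniformly for bounded $u$. By the Volterra equation at $0$, a multiple of $g_0$ converges in $C^1_{\rm loc}[0,\infty)$ to $\sqrt u\,J_1(2\sqrt u)$. Moreover $\phi\to2\sqrt u$, so a multiple of $z$ converges to $\sqrt\phi\,J_1(\phi)$. The classical asymptotics of $J_1$ and of its zeros \cite{Ol} give
\begin{equation}\label{left}
\lim\vartheta_0(\sigma_1)=L-\pi/4+o_L(1).
\end{equation}

\emph{The right end.} We claim that
\begin{equation}\label{right}
\lim\vartheta_\infty(\sigma_2)=L+\pi/4+o_L(1).
\end{equation}

Suppose first that $\eta/h^2\to\infty$. Put $\sigma=\sigma_*+\varsigma u$ with $\varsigma^3=h^2/|V'(\sigma_*)|$. Then $(\varsigma/\hat\sigma_*)^3\asymp h^2/(\eta\hat\sigma_*^2)$. This tends to $0$, because it is of order $h^2/\eta$ when $\eta\le1$, and of order $h^2/c^2$ when $\eta\ge1$. The equation becomes $g_{uu}=\varsigma^2h^{-2}(E-Q)g$.

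The function $-\varsigma^2h^{-2}Q$ is increasing and tends to $u$ in $C^1_{\rm loc}$. For $\sigma\ge\sigma_*/2$ we have $\varsigma^2h^{-2}|E|\le C(\varsigma/\hat\sigma_*)^2\to0$. So $g_\infty$ is eventually positive and decreasing on $u\ge2$. Normalized at $u=2$, it therefore converges in $C^1_{\rm loc}$ to a multiple of $\mathrm{Ai}(u)$. Since $\tilde\phi\to\frac23|u|^{3/2}$, the asymptotics of $\mathrm{Ai}$ and of its zeros give \eqref{right}.

Suppose now that $\kappa_h=\sqrt\eta/(\gamma h)$ tends to $\kappa\in[0,\infty)$. Then $c\to c_R$, and the weight $\omega$ gives $|E|\le Ch^2\sigma^{-4}$ for $\sigma\ge1$. Define $\sigma_h\to\infty$ by $V_0e^{-2\gamma\sigma_h}=\gamma^2h^2$, and put $\sigma=\sigma_h+u/\gamma$. By Lemma \ref{branch}(iii),
\[
g_{uu}=(\kappa_h^2-e^{-2u}+E_h(u))g,\qquad\int_{u_0}^\infty(1+|u|)|E_h|\dd u\to0\quad\text{for every }u_0.
\]
The principal solution is the Jost solution $g_\infty\sim e^{-\kappa_hu}$. The Volterra equation for $e^{\kappa_hu}g_\infty$ has a kernel bounded by $|u-u'|$, uniformly in $\kappa_h\ge0$. Hence $g_\infty$ has no zero beyond a fixed value of $u$, and it converges in $C^1_{\rm loc}$ to a multiple of $J_\kappa(\mathsf r)$, where $\mathsf r=e^{-u}$. Furthermore
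\[
\tilde\phi\to\int_\kappa^{\mathsf r}\sqrt{1-\kappa^2/r^2}\dd r=\mathsf r-\frac{\kappa\pi}2+O(1/\mathsf r).
\]
The function $J_\kappa$ has asymptotic phase $\mathsf r-\frac{\kappa\pi}2+\frac\pi4$, and its $j$-th zero is $(j+\frac\kappa2-\frac14)\pi+o(1)$. This gives \eqref{right} again.

Adding \eqref{mid}, \eqref{left} and \eqref{right}, we obtain
\[
\limsup|\vartheta_0(\sigma_2)+\vartheta_\infty(\sigma_2)-\pi\Phi|=o_L(1).
\]
We take $L$ large and apply \eqref{sturm}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $\eps>0$. We claim that, for small $\theta$ and all $c\in(0,c_R]$,
\begin{equation}\label{count}
\#\{n\ge1:n_*<S(c)/\theta-\eps\}\le N(\theta,c)\le\#\{n\ge1:n_*<S(c)/\theta+\eps\}.
\end{equation}
Otherwise \eqref{count} fails along a sequence $\theta\to0$ on which $c/h$ either tends to infinity or stays bounded. The first case contradicts Proposition \ref{fast}, because $n_*-n\to0$ as $n\to\infty$. The second case contradicts Theorem \ref{low}, because then $S(c)/\theta=c/(\sqrt d\,\theta)+o(1)$.

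Taking $c=c_R$ in \eqref{count}, with $\eps/2$ in place of $\eps$, gives the bounds on $N(\theta)$. Now let $n\le N(\theta)$. Since $N(\theta,c_n)<n$, the left inequality gives $n_*\ge S(c_n)/\theta-\eps$. Since $N(\theta,c)\ge n$ for $c>c_n$, the right inequality and the continuity of $S$ give $n_*\le S(c_n)/\theta+\eps$. Finally, the gaps between consecutive numbers $n_*$ are bounded below. So the $c_n$ are distinct when $\eps$ is small. \qed

\section{Perspectives}
Our treatment of the end points uses compactness, so it gives no rate for the uniform error in Theorem \ref{main}. Proposition \ref{red} is quantitative, and it reduces this question to an ordinary differential operator. We have not studied the symmetric modes, whose thin limit is a membrane problem. The computations of \cite{MMC} find none in slender wedges. For anisotropic wedges, the identity \eqref{coer} and the symmetries that remove the odd powers of $h$ are no longer available in general, and an additional phase may enter the quantization rule.

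\end{document}
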